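\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title{Branched Homogeneous Braids, Minor Theory,\\ and Decidability of the Genus Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No algorithm is known for the smooth or the topological four-genus of a link. Dehornoy, Lunel and de Mesmay showed that, for every fixed $k$, one can decide whether the genus defect of a Hopf arborescent link is at most $k$. We extend their theorem to closures of branched homogeneous braids, a class that contains all Hopf arborescent links and all closures of homogeneous braids on any number of strands. The algorithm comes from a proof that the fibre surfaces of these links are well-quasi-ordered under surface-minors. In particular, the fibre surfaces of positive braids are well-quasi-ordered, which answers a question of Baader and Dehornoy. We also show that the fibre surfaces of fibred positive links are not, which answers two questions of Baader, Dehornoy and Liechti.
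\end{abstract}

\section{Introduction}

The \emph{genus} $g(L)$ of an oriented link $L\subset S^3$ is the least genus of a Seifert surface for $L$. Normal surface theory computes it, and for knots the complexity of this task is well studied~\cite{HLP,AHT}. If the surface is allowed to enter the $4$-ball, one obtains the \emph{$4$-genus} $g_4(L)$, in a smooth and in a topological locally flat version. No algorithm is known for either version, even for recognising the knots on which it vanishes.

Minor theory gives some access to the \emph{genus defect} $\Delta g(L)=g(L)-g_4(L)$. A Seifert surface $\Sigma'$ is a \emph{surface-minor} of $\Sigma$, written $\Sigma'\preccurlyeq\Sigma$, if it is isotopic to an incompressible subsurface of $\Sigma$~\cite{Baa}. Among surfaces of minimal genus, taking a minor cannot increase the defect. Dehornoy, Lunel and de Mesmay~\cite{DLM} proved that tree-like plumbings of Hopf bands are well-quasi-ordered by this relation. They deduced that, for fixed $k$, the property $\Delta g\leq k$ is decidable for the boundaries of these surfaces, the \emph{Hopf arborescent links}. Their proof applies Kruskal's theorem to the plumbing trees. It does not reach positive braids, for which the minor relation was first introduced, since braid diagrams can contain large grids.

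\subparagraph*{Our results.}
The Seifert circles of a closed braid diagram are concentric. We let them branch: all Seifert circles still run counterclockwise, but one circle may enclose several others side by side. We require that all the crossings between two given circles have the same sign, and call such a diagram a \emph{branched homogeneous braid}, or \emph{branched braid} for short. When there is no branching, we get the closures of homogeneous braids. When adjacent circles always share two crossings, we get a class that includes the Hopf arborescent links. Our main result is the following.

\begin{theorem}\label{T:main}
For every fixed $k$, there is an algorithm that, given any diagram of a link that is the closure of a branched braid, decides whether its genus defect is at most $k$. This holds for the smooth defect and for the topological defect.
\end{theorem}

These links are fibred, so each has a preferred Seifert surface. Theorem~\ref{T:main} comes from a minor theory for these surfaces.

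\begin{theorem}\label{T:wqo}
For every infinite sequence $\Sigma_1,\Sigma_2,\dots$ of fibre surfaces of branched braids, there are $i<j$ with $\Sigma_i\preccurlyeq\Sigma_j$.
\end{theorem}

\begin{corollary}\label{C:braids}
The fibre surfaces of non-split positive braids, and more generally of homogeneous braids, with no bound on the number of strands, are well-quasi-ordered under surface-minors.
\end{corollary}

This answers a question of Baader and Dehornoy~\cite[Question~4.1]{BD}, raised again in~\cite[Question~1]{BDL} and in~\cite{DLM}. The condition on the orientation of the Seifert circles cannot be dropped, even if all crossings are positive.

\begin{theorem}\label{T:antichain}
There is an infinite antichain of fibre surfaces of positive links. Its members are positive Hopf baskets with definite symmetrised Seifert form.
\end{theorem}

This gives a negative answer to~\cite[Question~3]{BDL}. Positive Hopf baskets are the fibre surfaces of the strongly quasipositive braids that contain the dual Garside element~\cite{Ban}, so it also gives a negative answer to~\cite[Question~2]{BDL}.

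To prove Theorem~\ref{T:wqo}, we view a branched braid as a plane directed graph in which every directed path carries an untwisted strip of the surface. This lets us contract the part of the diagram between two nested closed curves whenever enough disjoint directed paths join them. For a suitable family of curves there is a Menger theorem, and this settles the diagrams that contain no large grid. A diagram with a large grid and many essential crossings of both signs contains every small surface of our class. In the remaining case one sign is rare, and we show that a grid can imitate everything that lies outside a bounded number of discs.

As in~\cite{DLM}, the algorithm is not explicit, and we do not obtain it uniformly in $k$. In particular we do not compute the $4$-genus. Decidability for arbitrary fibred links remains open.

\subparagraph*{Related work.}
Baader and Dehornoy~\cite{BD} proved that the fibre surfaces of divides are well-quasi-ordered, and observed that Higman's lemma handles positive braids on a bounded number of strands. Baader, Dehornoy and Liechti~\cite{BDL} proved an approximate version of Corollary~\ref{C:braids} for positive braids, in which one may discard a small proportion of the smaller surface. They also treated quasipositive surfaces that contain a fixed root of a full twist. Liechti~\cite{Lie} characterised the positive braid knots of bounded topological defect by finitely many forbidden minors. Lunel and Maria~\cite{LM} studied well-quasi-orders for embedded minors of plane graphs. On the negative side, Breen and Capovilla-Searle~\cite{BCS} gave an antichain of quasipositive fibre surfaces, against the suggestion in~\cite{DLM} that all fibre surfaces might be well-quasi-ordered. Theorem~\ref{T:antichain} concerns a smaller class and is independent of their argument. Its surfaces are among the cyclic baskets studied by Boileau, Boyer and Gordon~\cite{BBG}.

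Several of our tools have known ancestors. The alternative between a grid and a linked decomposition comes from graph minor theory~\cite{RS,Tho,GGW}. Lemma~\ref{L:contract} generalises the contraction of paths in~\cite{DLM}. Lemma~\ref{L:wall} is a relative form of Rudolph's theorem that quasipositive surfaces are minors of fibre surfaces of torus links~\cite{Rud92}. For positive diagrams, our flat model of the surface is essentially the ribbon of a Legendrian graph~\cite{BI}.

\subparagraph*{Organization of this paper.}
Section~\ref{S:prelim} collects background. Section~\ref{S:branched} defines branched braids and a combinatorial order that implies the surface-minor relation. Section~\ref{S:wqo} shows that this order is a well-quasi-order, which gives Theorem~\ref{T:wqo}. Theorem~\ref{T:main} is proved in Section~\ref{S:decide} and Theorem~\ref{T:antichain} in Section~\ref{S:examples}.

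\section{Preliminaries}\label{S:prelim}

\subparagraph*{Knot theory.}
We refer to~\cite{BZ} for background. Links are oriented. Seifert surfaces, and the surfaces in the $4$-ball that define $g_4$, are compact, connected and oriented. Everything we say about $g_4$ holds in both categories. A subsurface is \emph{incompressible} if no component of its complement is an open disc.

\subparagraph*{Fibre surfaces.}
We use three classical facts. The fibre surface of a fibred link has minimal genus, and every Seifert surface of that link with the same Euler characteristic is isotopic to it. A Murasugi sum of fibre surfaces is a fibre surface~\cite{Sta,Gab}. The Seifert form of a fibre surface is unimodular.

By the last fact, if a fibre surface $\Sigma'$ lies in the interior of a Seifert surface $\Sigma$, then $H_1(\Sigma')$ injects into $H_1(\Sigma)$. It follows that every component of $\Sigma\setminus\Sigma'$ meets $\partial\Sigma$. Thus a subsurface that is a fibre surface is always incompressible.

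\subparagraph*{Well-quasi-orders.}
A sequence $(x_j)$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\leq x_j$. A quasi-order is a \emph{well-quasi-order} (wqo) if it has no infinite bad sequence. In a wqo, every infinite sequence has an infinite increasing subsequence, and every upward closed set is generated by finitely many elements. Finite unions and finite products of wqos are wqos. So are finite words over a wqo, ordered by deleting and lowering letters (Higman's lemma~\cite{Hig}). We also need the \emph{lemma on trees} of Robertson and Seymour~\cite{RS}, in the form given by Geelen, Gerards and Whittle~\cite{GGW}.

\begin{theorem}\label{T:trees}
Consider a countable disjoint union of finite rooted trees, whose nodes have labels in a finite set of integers. Let $\leq$ be a quasi-order on the nodes with no infinite strictly descending sequence. Suppose that $y\leq x$ whenever $y$ is a descendant of $x$ with the same label and no node between them has a smaller label. If the nodes are not wqo, then there is an infinite antichain such that the set of all children of its members is wqo.
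\end{theorem}

\section{Branched braids}\label{S:branched}

\subsection{From plane diagrams to surfaces and links}

\begin{definition}
A \emph{branched braid} $B$ consists of circles and rungs in the plane. The \emph{circles} are finitely many (at least two), disjoint and oriented counterclockwise, and each has a sign. One of them, the \emph{root}, encloses all the others. The \emph{parent} of any other circle $C$ is the innermost circle that encloses it. Such a circle has $r(C)\geq1$ \emph{rungs}, which are arcs directed from its parent to $C$. Rungs are pairwise disjoint and meet the circles only at their ends.
\end{definition}

The \emph{closure} $L(B)$ is the link obtained by replacing each rung of $C$ by a crossing with the sign of $C$. We write $D_C$ for the closed disc bounded by $C$. The \emph{depth} of a circle is its number of ancestors. The rungs of $C$ cut the annulus between $C$ and its parent into $r(C)$ closed \emph{gaps}.

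A rung runs from its \emph{tail} to its \emph{head}, and a head has the sign of its circle. The circles and rungs form a connected plane directed graph $G$. Every vertex has only one incoming edge or only one outgoing edge. So edge-disjoint directed paths share no interior vertex, and we simply call them \emph{disjoint}.

We call a surface \emph{flat} if it lies in the plane, apart from small vertical displacements where it crosses itself. The surface $\Sigma(B)$ is built in three steps.
\begin{enumerate}
\item Thicken each circle to a narrow flat annulus.
\item For each rung of a circle $C$, add a flat band. It leaves the inner boundary of the annulus of the parent, follows the rung, crosses the annulus of $C$, and turns forwards to join the \emph{inner} boundary of that annulus. It crosses underneath if $C$ is positive, and on top if $C$ is negative.
\item Attach a disc, the \emph{cap} of $C$, to the outer boundary of the annulus of $C$. It lies above $D_C$ if $C$ is positive and below $D_C$ otherwise. Caps of descendants stay closer to the plane.
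\end{enumerate}
Rotating the end of a band around the inner boundary of the annulus turns it into the half-twisted band of a crossing. Hence $\partial\Sigma(B)=L(B)$. Seifert's algorithm gives a surface with the same Euler characteristic, which is an iterated Murasugi sum of the fibre surfaces of the torus links $T(2,\pm r(C))$. Therefore $L(B)$ is fibred and $\Sigma(B)$ is its fibre surface.

This model has two useful features. First, \emph{every directed path of $G$ carries a flat strip of $\Sigma(B)$}, whatever signs it meets. Second, the rungs are attached only to the inner halves of the annuli. Let $J$ be a piece of a circle, followed by an edge $e$. To \emph{slit along $J$} means to cut the annulus from its inner boundary, at the beginning of $e$, to its middle line, and then backwards along this line over $J$. This does not change the isotopy class of the surface. Afterwards, the inner half over $J$ carries the rungs, while the outer half carries $e$ and the cap. The outer half can be lifted above everything if the heads on $J$ are positive, and pushed below everything if they are negative.

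\subsection{Connections to other classes of knots}

If the circles are concentric, then $B$ is the closure of a braid word in which every generator occurs, each with a single sign. These are the homogeneous braids of Stallings~\cite{Sta}, so Corollary~\ref{C:braids} is a special case of Theorem~\ref{T:wqo}. All branched braids are homogeneous diagrams in the sense of Cromwell~\cite{Cro}.

Hopf arborescent links arise as follows. Given a signed plane tree, draw a root circle. For each vertex $v$, draw a circle $C_v$ with two rungs and with the sign of $v$, inside the circle of the parent of $v$. Arrange the children of $v$, with their rungs, as parallel chords of $D_{C_v}$, each separating the two heads of $C_v$. Apply Seifert's algorithm, stacking every disc above its parent. The two rungs of $C_v$ then span a Hopf band. The bands of the children are plumbed on top of it along arcs that cross its core once, in any order we choose. This produces every Hopf arborescent surface, so Theorems~\ref{T:main} and~\ref{T:wqo} contain the two main theorems of~\cite{DLM}.

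\subsection{Regions and cones}

We regard the disc of the root as a cell complex with $1$-skeleton $G$. An \emph{entry} of a subcomplex $N$ is an edge that is not in $N$ and ends at a vertex of $N$. The \emph{order} $|N|$ is the number of entries. It equals the sum of the in-degrees of the vertices of $N$ minus the number of edges of $N$, so
\begin{equation}\label{E:modular}
|N\cup N'|+|N\cap N'|=|N|+|N'|.
\end{equation}
A circle is \emph{partial} for $N$ if it meets $N$ without being contained in it. The components of its intersection with $N$ are the \emph{arcs} of $N$. Each arc has one entry along its circle, and all other entries are rungs. We call $N$ \emph{filled} if its complement in the plane is connected. Filling a subcomplex does not increase its order.

For $Y\subseteq X$, let $\lambda(X,Y)$ be the maximum number of disjoint directed paths that start with an entry of $X$, continue in $X$, and end with an entry of $Y$. By Menger's theorem, it is the least order of a subcomplex between $Y$ and $X$.

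Each edge of a circle has an \emph{inner} and an \emph{outer} face.

\begin{definition}
A union of closed bounded faces is \emph{saturated} if it contains the inner face of each circle edge that it contains. A \emph{region} is a non-empty connected saturated set.
\end{definition}

A region that contains a tail contains its rung, and a region that contains a circle $C$ contains $D_C$. The disc of the root is a region of order $0$, which we identify with $B$.

Every bounded face is the inner face of some edge. So every point is the origin of an \emph{outward ray}: a curve to the unbounded face that crosses only circle edges, each from its inner to its outer side. An outward ray that starts outside a saturated set avoids that set. In particular, regions are filled.

Let $N$ be filled. Its maximal regions are pairwise disjoint. Let $e$ be an entry of one of them, say $H$. If $e$ is an entry of $N$, its \emph{feeder} is $e$ itself. Otherwise $e$ starts on an arc of $N$: if it started on a circle $C\subseteq N$, then $H\cup D_C$ would be a larger region. The feeder of $e$ is then the directed path that begins with the entry of this arc, follows the arc, and ends with $e$. The next lemma is our basic duality.

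\begin{lemma}\label{L:feed}
The maximal regions of a filled subcomplex $N$ can be numbered $H_1,\dots,H_n$ so that the feeders starting with any given entry of $N$ reach their regions in strictly increasing order of index. In particular, the feeders of each $H_i$ are disjoint, and $|H_i|\leq|N|$.
\end{lemma}

\begin{proof}
Let $H_i^+$ be $H_i$ together with the rungs of $N$ that enter it. These sets are pairwise disjoint. On an arc of $N$, the components of $\bigcup H_i^+$ correspond to the feeders that start with the entry of this arc. Write $i\to j$ if some subarc $J$ leads from a component in $H_i^+$ to the next component, and the latter lies in $H_j^+$. We must show that this relation has no cycle, loops included.

A shortest cycle gives a simple closed curve in $G\cap N$ that alternates between paths in the sets $H_i^+$ and subarcs $J$, all traversed forwards. Let $\Omega\subseteq N$ be the disc it bounds. Either $\Omega$ lies on the inner side of all these subarcs, or it lies on the outer side of all of them.

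Start an outward ray in $\Omega$, next to one of the subarcs. It avoids $\bigcup H_i$ and crosses no rung. So it leaves $\Omega$ through one of the subarcs, coming from the inner side, and we are in the first case. But then $\Omega\cup\bigcup H_i$ is a saturated subset of $N$ that is larger than $\bigcup H_i$, a contradiction.
\end{proof}

For a circle $C$, let $B_C$ be the diagram formed by $C$, its ancestors and their rungs. Its bounded faces are $D_C$ and the gaps of these circles. A \emph{cone with apex $C$} is a region of $B_C$. It contains $D_C$, and it is also a region of $B$, with the same order. Every descendant of an apex is an apex.

The \emph{core} of a cone is the largest disc $D_A$ that it contains, where $A$ is $C$ or an ancestor of $C$. This \emph{core circle} $A$ is again an apex. The partial circles of a cone $X$ are consecutive ancestors of the core circle, starting with its parent, and there are at most $|X|$ of them. A cone $X$ with core $D$ is \emph{tight} if $\lambda(X,D)=|X|$.

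\begin{lemma}\label{L:cones}
\begin{enumerate}[label=(\alph*)]
\item If $N$ is filled and contains $D_C$, then the largest cone with apex $C$ in $N$ has order at most $|N|$. Hence, if a region $X$ contains a cone $Y$ with apex $C$, then $\lambda(X,Y)$ is the least order of a cone with apex $C$ between them.
\item The core of a cone does not depend on the apex. If two cones meet, then one contains the core of the other.
\item If a cone $X$ contains the core of a cone $Y$, then $X\cup Y$ is a cone that admits every apex of $X$. If moreover $Y$ is tight, then $|X\cup Y|\leq|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest subcomplex of $B_C$ contained in $N$ is filled, and each of its entries contains an entry of $N$. Applying Lemma~\ref{L:feed} in $B_C$ gives (a).

The claims in (b) and (c) about cores and unions are clear for nested apexes. So let $X$ and $Y$ have apexes $C$ and $C'$, neither enclosing the other. Let $P$ be their last common ancestor, and let $c,c'$ be its children towards $C,C'$. Let $\gamma$ be the gap of $c$ that contains $c'$, and $\gamma'$ the gap of $c'$ that contains $c$. Then $\gamma\cup\gamma'=D_P$. Moreover, $X$ contains $D_{C'}$ exactly when it contains $\gamma$, and likewise for $Y$ and $\gamma'$. Taking $X=Y$ shows that the core is well defined.

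Now take for $C$ and $C'$ the core circles. If $\gamma\not\subseteq X$ and $\gamma'\not\subseteq Y$, then the cones are disjoint inside $D_P$. They are then disjoint everywhere. Indeed, a common vertex of $B_P$ outside $D_P$ leads, along a rung or across an inner face, to a common vertex on the next circle, and eventually on $P$. If $\gamma\subseteq X$, then either $Y\cap D_P\subseteq\gamma$ or $D_P\subseteq X\cup Y$. The rest of $Y$ consists of faces of $B_P$, so $X\cup Y$ is a region of $B_C$.

Finally, if $Y$ is tight and $X$ contains its core, then $|X\cap Y|\geq|Y|$, and we conclude by~\eqref{E:modular}.
\end{proof}

\subsection{Minors on tangles and regions}

Let $X$ be a connected filled subcomplex, and let $\Delta_X$ be a regular neighbourhood of it, which is a disc. The \emph{tangle} $T(X)\subset\Delta_X\times[-1,1]$ is the part of $\Sigma(B)$ built on the vertices and edges of $X$, together with the caps of the circles contained in $X$ and a \emph{leg} along each entry. The legs end on $\partial\Delta_X$.

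Let $\varphi$ be a bijection from the entries of $Y$ to those of $X$. We write $T(Y)\preccurlyeq_\varphi T(X)$ if some homeomorphism between the two balls maps $T(Y)$ into $T(X)$, matches the ends of the legs according to $\varphi$, and agrees on the boundary with $h\times\mathrm{id}$ for an orientation-preserving homeomorphism $h\colon\Delta_Y\to\Delta_X$. These relations compose. For whole diagrams they imply the surface-minor relation.

\begin{lemma}\label{L:contract}
Let $Y\subseteq X$ be regions with $\lambda(X,Y)=|X|=|Y|$, and let $\varphi$ be the bijection given by $|X|$ disjoint paths. Then $T(Y)\preccurlyeq_\varphi T(X)$.
\end{lemma}

\begin{proof}
Extend the legs of $T(Y)$ by flat strips along the paths. The result lies in $T(X)$, and it is the image of $T(Y)$ under a planar homeomorphism $\Delta_Y\to\Delta_X$.
\end{proof}

The \emph{type} of a region $X$ records the cyclic sequence of half-edges that cross $\partial\Delta_X$, their directions, which of them are rungs, which pairs continue the same arc, and the signs of the arcs. There are finitely many types of each order. A bijection between entries is \emph{faithful} if it extends to an isomorphism of types.

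Given a faithful bijection $\varphi$ from $H'$ to $H$, we can cut $H$ out of its diagram and glue in $H'$. The graph stays connected, and rungs still run from the inner side of a circle to the outer side of another, so the result is a branched braid. A region $X\supseteq H$ becomes a region $X[H']$ of the same type.

\begin{lemma}\label{L:subst}
If $\varphi$ is faithful and $T(H')\preccurlyeq_\varphi T(H)$, then $T(X[H'])\preccurlyeq_{\mathrm{id}}T(X)$.
\end{lemma}

\begin{proof}
Slit along every arc of $H$. Push the outer halves, and the caps of the circles not contained in $H$, above or below the ball of $H$ according to their signs. The surface now meets this ball in $T(H)$, and the rest of it depends on $H$ only through its type. Do the same for $H'$. The homeomorphism $h$ can be chosen to respect the types, and the given homeomorphism of balls then extends by the identity.
\end{proof}

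We turn to grids. A \emph{$K$-wall} consists of circles $C_1,\dots,C_K$, each the parent of the next, a child $C_{K+1}$ of $C_K$, and $K$ disjoint directed paths. Each path starts with a rung of $C_1$ and ends with a rung of $C_{K+1}$. These are the \emph{first} and \emph{last rungs} of the wall, and $D_{C_{K+1}}$ is its \emph{interior}.

A \emph{monotone diagram} is a flat surface drawn along a graph in an annulus, whose edges move strictly inwards. Its only singular points are:
\begin{itemize}
\item free ends;
\item \emph{splits}, modelled on a tail;
\item \emph{merges}, modelled on a positive head;
\item \emph{positive crossings}, where the upper strand moves counterclockwise relative to the lower one.
\end{itemize}
When we look inwards, counterclockwise is to the right. At a merge, the left strand passes over the right one, and then the two are joined side by side. Hence a merge followed by a split, cut lengthwise, is a positive crossing.

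\begin{lemma}\label{L:embed}
Let $M$ be a monotone diagram. Every wall with enough positive circles contains the image of $M$ under a homeomorphism of annuli. The ends of $M$ on the two boundary circles can be sent to any prescribed first and last rungs in the correct cyclic orders. The required number of circles is computable from the size of $M$.
\end{lemma}

\begin{proof}
Replace each crossing by a merge followed by a split. Keep $w$ paths of the wall, including the prescribed ones, where $w$ exceeds the number of edges of $M$. We sweep $M$ inwards, keeping its strands on distinct paths.

On any circle of the wall, a strand can follow the circle to the next path on its right. So one positive circle suffices to move a strand to a vacant neighbouring path, to split it, or to merge it with its right neighbour. Some path is always vacant. Hence a number of moves bounded in terms of $w$ brings the strands to any positions in the same cyclic order. Do this before each singular point, and once more at the end.
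\end{proof}

A \emph{stack} is a family of tangles, its \emph{layers}, lying in disjoint horizontal slabs over one disc, with all legs ending over the boundary circle. Each layer may be deformed by a planar homeomorphism.

Suppose that each layer is surrounded by a monotone diagram in its own slab. Rotating the layer by a full counterclockwise turn is an isotopy, and it adds a spiral to that diagram. If each layer makes sufficiently many more turns than the layer below it, then all crossings between different slabs become positive. So \emph{the union of these diagrams becomes a single monotone diagram}. In particular, at the cost of a monotone diagram, we can move the legs of each layer to any positions in the same cyclic order. By first placing the layers side by side, we can also change their vertical order.

\begin{lemma}\label{L:peel}
Let $H_1,\dots,H_n$ be disjoint regions in a region $X$. Suppose that every negative head of $X$ lies on a circle contained in some $H_i$. Then $T(X)$ is isotopic, fixing the ends of its legs, to a monotone diagram surrounding any prescribed stack of the $T(H_i)$. The size of this diagram has a computable bound in terms of $|X|$, $\sum|H_i|$ and the number of vertices of $X$ outside the $H_i$.
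\end{lemma}

\begin{proof}
We remove cells from $X$ until only the $H_i$ remain. At each stage, $T(X)$ is a monotone diagram surrounding a stack, whose layers are the tangles of the remaining components. Let $Z$ be a component that is not one of the $H_i$. Choose an outermost circle $C$ that carries a vertex or an edge of $Z$ outside the $H_i$.

Suppose first that $C$ carries such an edge $e$. Its outer face is not in $Z$. Otherwise this face would have an edge on the parent of $C$, that edge would lie in some $H_i$, and then so would $e$. Remove $e$ and its inner face, so that $e$ becomes an entry.
\begin{itemize}
\item If $C\subseteq Z$, then removing its cap and cutting its annulus at $e$ is an isotopy. The new leg has a free end.
\item Otherwise $e$ lies on an arc of $Z$ with entry $e_0$, and all heads on this arc are positive. Slit along the arc from $e_0$ to $e$. Lift the outer half and pull it to the right, off $\Delta_Z$. It now splits from the leg $e_0$, runs counterclockwise over some other legs, and becomes the leg $e$.
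\end{itemize}

Suppose now that $C$ carries no such edge, and let $v$ be a vertex of $Z$ on $C$ outside the $H_i$. All the incoming edges of $v$ are entries of $Z$, since a rung of $Z$ ending at $v$ would have its tail in some $H_i$. Remove $v$ and its edges, and push $v$ out of the disc. It becomes a split or a merge, possibly followed by free ends.

In every case, $T(Z)$ is a monotone diagram surrounding the tangles of the new components. If there are two of them, place them in adjacent slabs. The observation on stacks absorbs this step into the global diagram, and also lets us reach the prescribed stack at the end. The number of steps and the number of legs are bounded in terms of the stated quantities, and each step is explicit.
\end{proof}

\begin{lemma}\label{L:wall}
There is a computable function $f$, with $f(s)\geq s$, that has the following property. Let $X$ be a region containing a $K$-wall, let $N$ be a filled subcomplex of the interior of the wall, and let $H_1,\dots,H_n$ be some of the maximal regions of $N$. Let $X'$ be a region of order $|X|$ that contains disjoint copies of the $H_i$. Suppose that:
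\begin{enumerate}[label=(\alph*)]
\item disjoint directed paths in $X$ join all entries of $X$ to first rungs of the wall, and join last rungs of the wall to all entries of $N$;
\item in both $X$ and $X'$, every negative head lies on a circle contained in some $H_i$;
\item $K\geq f(s)$, where $s$ is $|X|+|N|+\sum|H_i|$ plus the number of vertices of $X'$ outside the $H_i$.
\end{enumerate}
Then $T(X')\preccurlyeq_\varphi T(X)$ for every bijection $\varphi$ that respects the cyclic order of the entries.
\end{lemma}

\begin{proof}
Order the $H_i$ as in Lemma~\ref{L:feed}. In $T(X)$, extend each leg of each $T(H_i)$ backwards along its feeder, and then along the path of (a) to a last rung. Legs whose feeders start with the same entry of $N$ run as parallel strips in one band, with indices increasing from left to right.

Along an arc of $N$, the leftmost strip is always the next to reach its region. It either leaves by a rung or becomes the inner half of an arc of that region. The other strips continue in the outer half, and by (b) they pass over the rungs that they meet. So the extended tangles are disjoint, and $T(H_j)$ crosses $T(H_i)$ only from above when $j>i$. They therefore form a stack in the interior of the wall.

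By Lemma~\ref{L:peel}, $T(X')$ is a monotone diagram $M$ surrounding this same stack. By the observation on stacks, we may assume that $M$ ends as follows. The strips bound for a given last rung are consecutive, with indices decreasing from left to right, and they then reverse their order by positive crossings. Such an ending is a subsurface of a sequence of merges into a single band. Replace it by these merges. Lemma~\ref{L:embed} embeds the resulting diagram in the wall, with its outer ends on the first rungs given by (a) and $\varphi$, and its inner ends on the correct last rungs. Its size has a computable bound in terms of $s$, which defines $f$.
\end{proof}

Write $\beta_+(B)$ and $\beta_-(B)$ for the sum of $r(C)-1$ over the positive, respectively negative, circles other than the root.

\begin{lemma}\label{L:rich}
There is a computable function $u$, with $u(n)\geq n$, that has the following property. If $B$ contains a $u(n)$-wall and $\beta_+(B),\beta_-(B)\geq u(n)$, then $\Sigma(B')\preccurlyeq\Sigma(B)$ for every branched braid $B'$ with at most $n$ rungs.
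\end{lemma}

\begin{proof}
Let $A$ be the unknotted annulus with two negative full twists, and write $\natural$ for boundary connected sum. If one fibre surface lies in another, then summands attached to the larger one can be joined to the smaller one by disjoint tongues, as every complementary component meets both boundaries. We use this repeatedly.

\emph{A universal surface.} Let $B''$ be $B'$ with all signs made positive. By uniqueness of the fibre, $\Sigma(B')$ is obtained from $\Sigma(B'')$ by adding a negative full twist to some bands. Attach a positive Hopf band and a copy of $A$ to the side of each such band. Diverting the band once around each of the two annuli adds the required twist.

The sum of $\Sigma(B'')$ with these Hopf bands is the surface of a positive branched braid with at most $3n$ rungs. By Lemmas~\ref{L:peel} and~\ref{L:embed}, it lies in the fibre surface $F$ of a positive torus knot that depends only on $n$. Since $\partial F$ is connected, $\Sigma(B')$ is a minor of $F\natural A\natural\cdots\natural A$, with $n$ copies of $A$ attached to $\partial F$. It remains to find this surface, or its mirror image, in $\Sigma(B)$.

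\emph{Many Hopf summands.} Choose three large subwalls whose circles are far apart. Two of them have a majority of circles of the same sign, and by symmetry we assume that it is positive. By Lemmas~\ref{L:peel} and~\ref{L:embed}, each of these two contains $F$. For one of them, say $W$, there is a set $\mathcal C$ of negative circles such that:
\begin{itemize}
\item their depths all have the same parity;
\item none is a circle of $W$, or the parent or a child of one;
\item $\sum_{C\in\mathcal C}(r(C)-1)\geq\beta_-(B)/4$.
\end{itemize}
Erase all but one rung of every circle outside $W$ and $\mathcal C$. What remains is an iterated boundary connected sum of a surface containing $F$ and of the fibre surfaces of the links $T(2,-r(C))$, for $C\in\mathcal C$. The fibre surface of $T(2,-r)$ contains a boundary connected sum of $\lfloor r/2\rfloor$ negative Hopf bands. So $\Sigma(B)$ contains an iterated boundary connected sum of $F$ and at least $4n^2$ negative Hopf bands, if $u(n)$ is large.

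\emph{Moving the summands to $\partial F$.} Encode this sum by a tree, with a vertex for each boundary component and an edge for each Hopf band, rooted at $\partial F$. Cutting a band contracts its edge. We can thus reduce the tree to a star centred at the root or to a path starting at the root, with $2n$ edges.

Group the edges into adjacent pairs. Each pair is a pair of pants, and the boundary component at the common vertex has a collar isotopic to $A$. In the star, keep only this collar. In the path, cut the pair of pants along an arc joining its other two boundary components. In both cases the pair becomes a copy of $A$, and all the other summands are attached to a single boundary component of it. This is the surface we wanted.
\end{proof}

We now assemble these operations. Regions are considered up to isomorphism of signed plane diagrams.

\begin{definition}\label{D:order}
The relations $Y\sqsubseteq_\varphi X$ between regions form the smallest family that contains the isomorphisms, is closed under composition, and obeys the following rules.
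\begin{enumerate}[label=(\roman*)]
\item $Y\sqsubseteq_\varphi X$ under the hypotheses of Lemma~\ref{L:contract}.
\item $Y\sqsubseteq_{\mathrm{id}}X$ if $Y$ is obtained from $X$ by erasing rungs and circles, without changing the entries or the type.
\item $X[H']\sqsubseteq_{\mathrm{id}}X$ if $H'\sqsubseteq_\varphi H\subseteq X$ with $\varphi$ faithful.
\item $X'\sqsubseteq_\varphi X$ under the hypotheses of Lemma~\ref{L:wall}, or of its mirror image.
\item For whole diagrams, $B'\sqsubseteq B$ under the hypotheses of Lemma~\ref{L:rich}, and also if $B'$ differs from $B$ only in the signs of circles with at most one rung.
\end{enumerate}
We write $Y\sqsubseteq X$ if $Y\sqsubseteq_\varphi X$ for some $\varphi$.
\end{definition}

\begin{proposition}\label{P:sound}
If $B'\sqsubseteq B$, then $\Sigma(B')\preccurlyeq\Sigma(B)$.
\end{proposition}

\begin{proof}
Each rule preserves the statement that $Y\sqsubseteq_\varphi X$ implies $T(Y)\preccurlyeq_\varphi T(X)$. This is clear for (ii). The sign changes in (v) do not change the link, so they do not change its fibre surface. The other cases are Lemmas~\ref{L:contract}, \ref{L:subst}, \ref{L:wall} and~\ref{L:rich}.
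\end{proof}

If $Y\sqsubseteq X$, then $Y$ has at most as many vertices as $X$. There are finitely many regions of each size, so $\sqsubseteq$ has no infinite strictly descending sequence.

\section{Well-quasi-ordering branched braids}\label{S:wqo}

In this section, ``bad'' and ``wqo'' refer to $\sqsubseteq$ when they are applied to regions. We pass to subsequences without changing notation.

\begin{lemma}\label{L:faithful}
Number the entries of each member of a wqo set of regions of bounded order. The set remains wqo if we allow only faithful bijections that respect the numbering.
\end{lemma}

\begin{proof}
From any sequence, extract an increasing subsequence in which the numbered type is constant. Composing the bijections, starting from the first term, gives a sequence of permutations of a finite set. Two of these coincide, and the composite bijection between the two corresponding terms respects the numbering.
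\end{proof}

\subsection{Diagrams of bounded height}

The \emph{height} of a diagram is its maximum number of nested circles. In the next lemma we allow height one, and the circles may carry marked points. All vertices and marked points have labels in a wqo, and the root has a base point. One diagram \emph{embeds} in another if it is obtained from it by erasing marked points, rungs and circles other than the root, and by lowering labels.

\begin{lemma}\label{L:height}
For every $d$ and every wqo of labels, the labelled diagrams of height at most $d$ are wqo under embedding.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being Higman's lemma. Suppose that there is a bad sequence, and take a minimal one in the sense of Nash-Williams~\cite{NW}.

Starting from the base point, read the root of each term as a word. Its letters are the marked points and the children that are not nested between two tails of another child. Let $C$ be such a child, with tails $t_1,\dots,t_r$. For $i<r$, let $B_i$ consist of the root and everything attached to it between $t_i$ and $t_{i+1}$. Let $B_r$ be the bare root. Each $B_i$ is smaller than the term and embeds in it. By minimality, the diagrams $B_i$ arising from all terms form a wqo.

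Encode the letter $C$ by the diagram with root $C$, based just before its first head. In it, replace the $i$-th head by a marked point of a new kind, labelled by $B_i$ and by the labels of the two ends of its rung. These diagrams have height at most $d-1$, so they are wqo by induction. Higman's lemma gives an embedding between two of the words, and hence between two terms. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:holes}
Let $(Y_j)$ be an infinite sequence of regions of bounded order. Let $\cH_j$ be a family of disjoint cones in $Y_j$, called \emph{holes}, and suppose that the holes have bounded order and form a wqo set. Suppose also that there is a bound on the number of nested circles that meet $Y_j$ and are contained in no hole. Then $(Y_j)$ is not bad.
\end{lemma}

\begin{proof}
We may assume that the $Y_j$ have the same type. The \emph{outline} of a hole is obtained by erasing the rungs in its interior and all circles contained in it, except the core circle. Each arc of an outline has exactly two tails, at its ends. So there are finitely many possible outlines.

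Replace each hole by its outline. Keep only the circles that meet $Y_j$ and the rungs contained in $Y_j$, and turn the heads of rungs entering $Y_j$ into marked points. This gives a diagram of bounded height. Label each vertex or marked point with:
\begin{itemize}
\item the sign of its circle;
\item its role in the type of $Y_j$, if it is incident with an edge outside $Y_j$;
\item the outline containing it and its position there, if there is one;
\item the hole itself, compared as in Lemma~\ref{L:faithful}, if it lies on the core circle of a hole.
\end{itemize}
By Lemma~\ref{L:height}, the $i$-th diagram embeds in the $j$-th for some $i<j$. The core circle of a hole $H$ goes to the core circle of a hole $H'$ with the same outline, and $H\sqsubseteq H'$ faithfully.

We claim that the whole outline of $H$ goes to that of $H'$. Suppose that this holds on one circle. Then it holds for the two rungs at the ends of each arc of $H$ on the parent circle. The heads on such an arc lie between the two tails. So they go to the corresponding arc of $H'$, where their labels identify them. The claim follows by induction.

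Now erase from $Y_j$ every rung and circle that is neither in the image nor in one of the holes $H'$. The result is $Y_i$ with each hole $H$ replaced by $H'$. Rules (ii) and (iii) give $Y_i\sqsubseteq Y_j$.
\end{proof}

\subsection{Linked families of cones}

Fix a cone $X_0$. Starting from $\cL=\{X_0\}$, add tight cones of order $1$ contained in $X_0$ for as long as possible, then tight cones of order $2$, and so on. Throughout, require any two members to be nested or disjoint. The final family has this property:
\begin{quote}
$(*)$ A tight cone $Z\subseteq X_0$ that is nested with or disjoint from every member of order at most $|Z|$ is itself a member.
\end{quote}
Let $\ell$ be a \emph{leaf}, that is, a circle without children. Every cone either contains $D_\ell$ or is disjoint from it. In the first case, its \emph{level at $\ell$} is the least depth of a circle $C$ in the cone with $D_\ell\subseteq D_C$.

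\begin{lemma}\label{L:linked}
\begin{enumerate}[label=(\alph*)]
\item If $Y\subseteq X$ are members of $\cL$, then some member between them has order at most $\lambda(X,Y)$.
\item Let $Z\subseteq X_0$ be a cone of order $k$ whose apex is a leaf $\ell$ and whose core circle has depth $h$. Then some member of order at most $k$ contains $\ell$ and has level between $h-k^2$ and $h+k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k=\lambda(X,Y)$, and suppose that there is no such member. Then $Y\neq X_0$, so $Y$ is tight. Among the cones between $Y$ and $X$ that share an apex with $Y$, choose a maximal one $Z$ of least order. By Lemma~\ref{L:cones}(a), $|Z|=k$. The $k$ disjoint paths from the entries of $X$ to $Y$ use all the entries of $Z$, and they extend to the core of $Y$. So $Z$ is tight.

Let $H$ be a member of order at most $k$ that meets $Z$. Unless $H\subseteq Y$ or $H\supseteq X$, it lies in $X$ and is disjoint from $Y$. It then does not contain the core of $Z$. By Lemma~\ref{L:cones}, $Z\cup H$ is a cone of order at most $k$, so $H\subseteq Z$ by maximality. Now $(*)$ shows that $Z$ is a member, a contradiction.

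(b) We use induction on $k$. If $k=0$, then $Z=X_0$. Otherwise, consider the members of order at most $k$. If one of them contains $\ell$ and has level in $[h-k,h+k]$, we are done, so assume that none does. A cone of order at most $k$ has at most $k$ partial circles. Hence a member that contains $\ell$ either contains $Z$ or lies in the core of $Z$.

Let $Z'$ be the union of $Z$ with those of these members that meet $Z$ and do not contain $\ell$. By Lemma~\ref{L:cones}, $Z'$ is a cone with apex $\ell$ and order at most $k$. It is nested with or disjoint from every member of order at most $k$.

A circle around $\ell$ of depth less than $h-k$ is disjoint from $Z$. It is not covered by the added members either: the maximal ones are pairwise disjoint, so one of them would contain this circle, and hence $\ell$. Therefore the core circle of $Z'$ has depth in $[h-k,h]$. If $Z'$ is tight, it is a member by $(*)$. If not, Lemma~\ref{L:cones}(a) gives a cone of smaller order with the same core. We conclude by induction, since $k+(k-1)^2\leq k^2$.
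\end{proof}

A wall in a region $X$, with interior $D$, is \emph{fed by $X$} if $\lambda(X,D)=|X|$.

\begin{lemma}\label{L:descent}
Let $(X_j)$ be an infinite bad sequence of cones of order $m$, and suppose that the cones of order less than $m$ contained in the $X_j$ are wqo. Let $K>m$ and $d=2K^2+K$. After passing to a subsequence, there are a bad sequence of cones $Y_j\subseteq X_j$ and families $\cH_j$ of disjoint cones in $Y_j$, all of order less than $K$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\bigcup\cH_j$ is wqo;
\item if a circle $A$ has at least $d$ ancestors contained in $Y_j$ and lies in no member of $\cH_j$, then $A$ lies in the interior of a $K$-wall fed by $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build the family $\cL$ in each $X_j$. Keep the members of order less than $K$ that are not properly contained in a member of order less than $m$. Under inclusion they form a rooted tree, which we label by the order.

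Lemma~\ref{L:linked}(a) and rule (i) verify the hypothesis of Theorem~\ref{T:trees}. So there is an infinite antichain of nodes whose children are wqo. Only finitely many of its nodes have order less than $m$. We choose nodes $Y_j$ of order at least $m$ in distinct trees, and let $\cH_j$ be the set of children of $Y_j$. This gives (a).

Let $A$ be as in (b), with depth $a$, and let $\ell$ be a leaf in $D_A$. Let $y\leq a-d$ be the level of $Y_j$ at $\ell$. No member of order less than $K$ has level in $(y,a]$, since it would lie in a child of $Y_j$ and contain $A$. Similarly, no member of order less than $m$ contains $A$.

Let $C_1,\dots,C_{K+1}$ be the consecutive ancestors of $A$ starting at depth $y+K^2$. By Lemma~\ref{L:linked}(b), no cone of order less than $K$ has one of them as its core circle. By the same lemma, no cone of order less than $m$ in $X_j$ with apex $\ell$ contains $C_{K+1}$. Lemma~\ref{L:cones}(a) now gives $\lambda(D_{C_1},D_{C_{K+1}})\geq K$ and $\lambda(X_j,D_{C_{K+1}})=m$.
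\end{proof}

\subsection{Regions with few negative heads}

\begin{proposition}\label{P:few}
For all $t$ and $r$, the regions of order at most $r$ with at most $t$ negative heads are wqo.
\end{proposition}

\begin{proof}
We use induction on $t$, for all $r$ at once. Suppose that $(R_j)$ is an infinite bad sequence of such regions. By induction, in any bad sequence of subregions of bounded order, all but finitely many terms have exactly $t$ negative heads. We will always discard the other terms.

\emph{Step 1: passing to cones.} By Lemma~\ref{L:cones}, the maximal cones of $R_j$ are disjoint and have order at most $r$. They contain every circle that is contained in $R_j$. By Lemma~\ref{L:holes}, they do not form a wqo set. Let $m$ be least such that the cones of order $m$ in the $R_j$ are not wqo. We obtain a bad sequence of cones $X_j\subseteq R_j$ of order $m$ to which Lemma~\ref{L:descent} applies.

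\emph{Step 2: for each $K>m$, infinitely many $X_j$ contain a fed $K$-wall whose interior contains all their negative heads.} Suppose not, and discard the terms that do. Let $Y_j$, $\cH_j$ and $d$ be given by Lemma~\ref{L:descent}. If $t=0$, then Lemma~\ref{L:holes} contradicts the badness of $(Y_j)$. So let $t>0$, and let $A$ be the innermost circle whose disc contains all the negative heads of $Y_j$. We choose a vertex $v$ of $Y_j$ as follows.

\emph{Case 1: $A$ lies in no member of $\cH_j$.} Then fewer than $d$ of its ancestors are contained in $Y_j$. If $A$ carries one of the negative heads, let $v$ be that head. Otherwise two children $c,c'$ of $A$ have negative heads in their discs. Let $v$ be the tail of a rung of $c$ that bounds the gap of $c$ containing $c'$.

In either case, every cone that contains all the negative heads contains $v$. To see this in the second situation, take a leaf as the apex. If the leaf lies in $D_c$, the cone contains that gap. If it does not, the cone contains $D_c$ together with the rungs of $c$.

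\emph{Case 2: $A$ lies in some $H\in\cH_j$.} Let $v$ be a vertex on the core circle of $H$. An ancestor of this circle is either partial for $H$ or encloses $H$. One that encloses $H$ lies in no member of $\cH_j$, and its disc contains all the negative heads. So at most $d$ of the latter are contained in $Y_j$.

In both cases, at most $d'=d+2K+1$ circles that meet $Y_j$ have $v$ in their discs. Delete from $Y_j$ the vertex $v$, the cells incident with it, and the open cells met by an outward ray from $v$. What remains is filled, has order at most $|Y_j|+d'+2$, and contains every region of $Y_j$ that avoids $v$. For each circle $C$ with $v\notin D_C\subseteq Y_j$, let $Z_C$ be the largest cone with apex $C$ in $Y_j$ that avoids $v$. By Lemma~\ref{L:cones}, these cones have bounded order, and any two of them are nested or disjoint.

In Case~1, take the maximal cones $Z_C$ as holes. In Case~2, take $H$ and the maximal ones among the cones $Z_C$ with $D_C\cap H=\emptyset$. These are disjoint from $H$ by Lemma~\ref{L:cones}(b). Every hole other than $H$ has fewer than $t$ negative heads, so the holes are wqo. A circle that meets $Y_j$ and lies in no hole is partial for $Y_j$ or has $v$ in its disc. Lemma~\ref{L:holes} again contradicts the badness of $(Y_j)$.

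\emph{Step 3: linking the wall.} By Step~2, we may assume that $X_j$ contains a fed $3K_j$-wall whose interior contains all its negative heads, where $K_j>\max(m,t)$ and $K_j\to\infty$. Let $W_j$ be the $K_j$-wall formed by the middle third of the circles and $K_j$ of the paths, and let $D_j$ be its interior. Let $Q_j$ be the union of the discs of the circles that carry the negative heads. Then $|Q_j|\leq t$.

Among the filled subcomplexes between $Q_j$ and $D_j$, choose $N_j$ of least order and, subject to this, minimal under inclusion. Thus $|N_j|=\lambda(D_j,Q_j)\leq t$.

We check hypothesis (a) of Lemma~\ref{L:wall}. Any set of fewer than $m$ edges misses:
\begin{itemize}
\item one of the $m$ disjoint paths that feed the large wall;
\item one circle in the first third of that wall;
\item one path of $W_j$, extended along the large wall.
\end{itemize}
Following these three in turn, we go from an entry of $X_j$ to a first rung of $W_j$ while avoiding the given edges. Menger's theorem gives the required $m$ disjoint paths. The same argument in the last third gives $|N_j|$ disjoint paths from last rungs of $W_j$ to $Q_j$, and these use all the entries of $N_j$.

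\emph{Step 4: conclusion.} Let $H_{j,1},\dots,H_{j,n}$ be the maximal regions of $N_j$ that meet $Q_j$. Their orders are at most $t$, and we may assume that $n$ is constant.

Suppose first that these regions form a wqo set. This is automatic if $n=0$, and it holds by induction if $n\geq2$. By Lemma~\ref{L:faithful}, we may assume that $H_{1,i}\sqsubseteq H_{j,i}$ faithfully for all $i$ and $j$. Let $X'_j$ be $X_1$ with each $H_{1,i}$ replaced by $H_{j,i}$. Rule (iii) gives $X_1\sqsubseteq X'_j$. The parameter $s$ of Lemma~\ref{L:wall} is bounded independently of $j$, so rule (iv) gives $X'_j\sqsubseteq X_j$ for large $j$. This contradicts badness.

Hence $n=1$, and a subsequence of the regions $R'_j=H_{j,1}$ is bad. By Lemma~\ref{L:feed} and the choice of $N_j$, we have $R'_j=N_j$. So $R'_j$ is properly contained in $R_j$, has order at most $t$, and every smaller region containing $Q_j$ has larger order.

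Now repeat the whole argument with $(R'_j)$ in place of $(R_j)$. The sets $Q_j$ do not change. Each further round therefore strictly increases the orders, while keeping them at most $t$. This cannot go on for ever, which is the final contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:wqo}}

\begin{proposition}\label{P:wqo}
Branched braids are well-quasi-ordered by $\sqsubseteq$.
\end{proposition}

\begin{proof}
Suppose that $(B_j)$ is an infinite bad sequence. Let $K=u(n)$, where $n$ is the number of rungs of $B_1$. By rule (v), every later term contains no $K$-wall, or has $\beta_-<K$, or has $\beta_+<K$. We may assume that the same alternative holds for all of them.

In the first case, apply Lemma~\ref{L:descent} with $m=0$. Since there is no $K$-wall, the resulting bad sequence contradicts Lemma~\ref{L:holes}.

In the second case, use rule (v) to make every circle with one rung positive. Fewer than $2K$ negative heads remain, which contradicts Proposition~\ref{P:few}. The third case is the mirror image of the second.
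\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wqo}]
Combine Propositions~\ref{P:wqo} and~\ref{P:sound}.
\end{proof}

\section{Decidability of the genus defect for branched braids}\label{S:decide}

\subsection{Monotonicity of the genus defect}

The following consequence of Proposition~\ref{P:sound} rests on a known argument~\cite[Lemma~6]{BFLL}, also used in~\cite{DLM}.

\begin{proposition}\label{P:monotone}
If $B'\sqsubseteq B$, then $\Delta g(L(B'))\leq\Delta g(L(B))$.
\end{proposition}

\begin{proof}
View $\Sigma(B')$ as a subsurface of $\Sigma(B)$. Replace it by a connected surface in the $4$-ball of genus $g_4(L(B'))$ with the same boundary, and push the interior of the result into the ball. Fibre surfaces have minimal genus, so counting Euler characteristics gives
\[
g_4(L(B))\leq g(L(B))-g(L(B'))+g_4(L(B')).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{lemma}\label{L:decide}
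The relation $B'\sqsubseteq B$ is decidable.
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices of $B$. A derivation of $B'\sqsubseteq B$ involves only regions with at most $n$ vertices. Each of these occurs in a branched braid with at most $n$ rungs, as one sees by erasing the rungs that do not meet it and the circles that are no longer needed. So we can list them all. Since $f$ and $u$ are computable, the hypothesis of each rule of Definition~\ref{D:order} is a finite check. We apply the rules to this finite list until no new relation appears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $k$ and one of the two categories. By Proposition~\ref{P:monotone}, the branched braids of defect greater than $k$ form an upward closed set. By Proposition~\ref{P:wqo}, this set is generated by a finite family $\mathcal F_k$, which we build into the algorithm.

Given a link diagram, enumerate branched braids and sequences of Reidemeister moves until a branched braid $B$ representing the same oriented link is found. This search terminates by the assumption on the input. Then use Lemma~\ref{L:decide} to test whether $B'\sqsubseteq B$ for each $B'\in\mathcal F_k$. The defect is at most $k$ exactly when all these tests fail.
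\end{proof}

The same proof decides, for branched braids, any property of fibre surfaces that is inherited by surface-minors.

\section{Examples: an infinite antichain of positive links}\label{S:examples}

Let $p\geq3$ be odd. In a disc, draw chords $\alpha_1,\dots,\alpha_{2p}$, indexed cyclically, where $\alpha_i$ runs from $x_i$ to $y_i$. Place the endpoints on the boundary in the cyclic order
\[
\dots,\ x_i,\ y_{i-1},\ x_{i+1},\ y_i,\ x_{i+2},\ \dots
\]
Then $\alpha_i$ crosses only $\alpha_{i-1}$ and $\alpha_{i+1}$. Plumb a positive Hopf band along each chord, below the disc for even $i$ and above it for odd $i$. The result $S_p$ is a fibre surface, and it is a positive Hopf basket in the sense of Rudolph~\cite{Rud01}.

The boundary of $S_p$ has a positive diagram. It consists of one central Seifert circle, with $p$ circles inside and $p$ circles outside, each joined to the central one by two crossings. This is not a branched braid, because the outer circles run clockwise.

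\begin{proof}[Proof of Theorem~\ref{T:antichain}]
Let $c_i$ be the core of the $i$-th Hopf band, oriented along $\alpha_i$. These classes form a basis of $H_1(S_p)$. Let $q$ be the symmetrised Seifert form, with its sign chosen so that $q(c_i,c_i)=2$. The intersection numbers $c_i\cdot c_{i+1}$ are all equal, and the bands alternate between the two sides of the disc. Hence $q(c_i,c_{i+1})=\eta(-1)^i$ for a constant $\eta=\pm1$, and all other products of distinct cores vanish.

Set $a=\sum_{i\text{ odd}}c_i$ and $b=\sum_{i\text{ even}}c_i$. Tracing the boundary of $S_p$ shows that it has three components, whose classes are $a$, $b$ and $z=a+b$ up to sign. We have $q(a,a)=q(b,b)=2p$ and $q(a,b)=0$, so
\[
q(z,z)=4p.
\]

The product of the $2p$ numbers $q(c_i,c_{i+1})$ is $(-1)^p=-1$. So, after changing the signs of some cores, we can identify them with the vectors
\[
e_1-e_2,\quad e_2-e_3,\quad\dots,\quad e_{2p-1}-e_{2p},\quad e_{2p}+e_1
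\]
of the Euclidean lattice $\mathbb Z^{2p}$. Thus $(H_1(S_p),q)$ is the definite root lattice $D_{2p}$ of integer vectors with even coordinate sum. The listed vectors add up to $2e_1$, so $z\equiv2e_1$ modulo $2D_{2p}$.

Suppose that $S_p\preccurlyeq S_{p'}$, and use primes for the classes in $S_{p'}$. The inclusion induces an isometric embedding $D_{2p}\to D_{2p'}$. Since $2p\geq5$, such an embedding is the standard one up to a signed permutation of the coordinates. Indeed, the first $2p-1$ vectors form a chain of roots of length at least five, which must be standard, and this chain determines the last vector. So $2e_1$ maps to some $\pm2e_j$, which is congruent to $2e_1$, and hence to $z'$, modulo $2D_{2p'}$.

The boundary component of $S_p$ with class $\pm z$ therefore becomes a simple closed curve $\gamma\subset S_{p'}$ that is homologous modulo $2$ to a boundary component. It has even intersection number with every closed curve, so it separates $S_{p'}$. Its integral class is then $0$, $\pm a'$, $\pm b'$ or $\pm z'$. Its class modulo $2$ leaves only $\pm z'$. Comparing the values of $q$ gives $4p=4p'$. Hence the surfaces $S_p$, for odd $p\geq3$, are pairwise incomparable.
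\end{proof}

\end{document}
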